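\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand\tr{\operatorname{Tr}}
\newcommand\adj{\operatorname{adj}}
\newcommand\diag{\operatorname{diag}}
\newcommand\ot{\otimes}
\newcommand\ttt{{\rm t}}
\newcommand\CC{\mathbb C}

\begin{document}

\title[Exposed indecomposable maps of arbitrary sizes]{Exposed indecomposable positive linear maps between matrix algebras of arbitrary sizes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For all $m,n\ge 2$ with $mn>6$, we give explicit exposed indecomposable positive maps from $M_m$ into $M_n$ which do not come from smaller matrix algebras. This range of sizes is the largest possible. The construction contains the maps of Woronowicz and of Ha and Kye. In the $2\ot4$ case, it yields, up to congruence and transposition, every indecomposable positive map which is singular on all rank one projections, and so all such maps are exposed. We also obtain, whenever $mn>6$, PPT entangled states all of whose proper local compressions are separable.
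\end{abstract}

\maketitle

\section{Introduction}

A state in $M_m\ot M_n$ is separable if it is a convex combination of product states, and entangled otherwise. Every entangled state is detected by a positive linear map from $M_m$ into $M_n$ \cite{eom-kye,horo}. For a state with positive partial transpose (PPT), this map has to be indecomposable, that is, not the sum of a completely positive and a completely copositive map. For $m,n\ge2$, such maps exist exactly when $mn>6$ \cite{stormer,wor-low}. By Straszewicz's theorem, it is enough to use the exposed maps, which are those generating exposed rays of the cone of positive maps.

An exposed map stays exposed when it is padded with zeros \cite{kye-elem}. The maps which really belong to the sizes $(m,n)$ are the \emph{nondegenerate} ones, for which both $\phi(I)$ and $\phi^*(I)$ are invertible, where $\phi^*$ is the adjoint map. Several nondegenerate exposed indecomposable maps are known for $m=n$. There are Choi type maps \cite{hk-choi} and the map of Miller and Olkiewicz \cite{mo} on $M_3$, and Robertson type maps in even dimensions \cite{chr,sc}. The merging construction of Marciniak and Rutkowski \cite{mr} covers all $m=n\ge3$. For $m\ne n$, the only examples we know of are the map $M_2\to M_4$ of Woronowicz \cite{wor-non}, its four-parameter extension by Ha and Kye \cite{hk}, and their adjoints.

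The purpose of this note is to treat all sizes by one formula. Let $n\ge3$. Take vectors $v_1,\dots,v_n\in\CC^m$ and positive numbers $c_1,\dots,c_{n-1}$ with $\sum_j c_j^{-1}=1$. For $X\in M_m$, put $X_{ij}=v_i^*Xv_j$, and let $\Phi[v,c](X)$ be the tridiagonal $n\times n$ matrix
{\small
$$
\begin{pmatrix}
(c_1-1)X_{11}+X_{nn}&-c_1X_{12}\\
-c_1X_{21}&(c_1+c_2)X_{22}&-c_2X_{32}\\
&-c_2X_{23}&(c_2+c_3)X_{33}&\ddots\\
&&\ddots&\ddots
\end{pmatrix}.
$$}%
Its $(j,j)$ entry is $(c_{j-1}+c_j)X_{jj}$ for $1<j<n$, and its $(n,n)$ entry is $X_{11}+(c_{n-1}-1)X_{nn}$. The $(j,j+1)$ and $(j+1,j)$ entries are $-c_jX_{j,j+1}$ and $-c_jX_{j+1,j}$ for odd $j$, and these two are interchanged for even $j$. We usually write $\Phi$ for $\Phi[v,c]$. Up to changes of bases, the case $m=n=3$ contains the map of \cite{mo}, and the case $(m,n)=(2,4)$ contains the maps of \cite{hk}.

Section 2 fixes notation. In Section 3, we prove that $\Phi$ is exposed and indecomposable for $n\ge4$ whenever the $v_j$ are pairwise linearly independent, subject to one explicit nonvanishing condition for odd $n\ge7$. This gives nondegenerate examples for all $mn>6$. Ha and Kye suspected that, for indecomposable maps on $M_2$, singularity at every rank one projection is tied to exposedness. We confirm this for maps into $M_4$ in Section 4, by classifying all such maps. Section 5 contains an application to entanglement.

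\section{Exposed positive maps and kernel vectors}

We use the pairing $\langle A\ot B,\phi\rangle=\tr(\phi(A)B^\ttt)$, under which separable states and positive maps generate mutually dual cones \cite{eom-kye}. A positive map $\phi$ is exposed if and only if every positive map $\psi$ with $\ker\phi(xx^*)\subset\ker\psi(xx^*)$ for all $x\in\CC^m$ is a multiple of $\phi$. Equivalently, there is a separable state $\sigma$ such that the positive maps $\psi$ with $\langle\sigma,\psi\rangle=0$ are exactly the nonnegative multiples of $\phi$.

A map $R^*\phi(\,\cdot\,)R$ with $R$ invertible is said to be \emph{congruent} to $\phi$. Exposedness and indecomposability are preserved by congruence, by composition with the transpose $\ttt$, and by taking adjoints. An extremal decomposable map has the form $X\mapsto V^*XV$ or $X\mapsto V^*X^\ttt V$, so it does not increase ranks.

A \emph{form} of bidegree $(k,l)$ is a polynomial which is homogeneous of degree $k$ in $x$ and of degree $l$ in $\bar x$. A \emph{linear form} has bidegree $(1,0)$. Since monomials in $x$ and $\bar x$ are linearly independent functions, we may treat $x$ and $\bar x$ as independent variables and use unique factorization. A \emph{point} is a pair $(\xi,\eta)$ of nonzero vectors, and $F(\xi,\eta)$ is the value of $F$ for $x=\xi$ and $\bar x=\bar\eta$. Thus $\phi(xx^*)$ is a matrix of $(1,1)$-forms $\phi_{ij}$, whose value at $(\xi,\eta)$ is $\phi(\xi\eta^*)$.

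Let $y=(y_1,\dots,y_n)^\ttt$ be a vector of forms with $\phi(xx^*)y=0$. A \emph{relation} is a row $f=(f_1,\dots,f_n)$ of $(1,1)$-forms with $\sum_jf_jy_j=0$. The rows of $\phi(xx^*)$ are relations, and they are linearly independent over $\CC$ when $\phi(I)$ is invertible. The next lemma is a variant of an argument of Woronowicz; see \cite{cs,kye-elem}.

\begin{lemma}\label{scalar}
Let $\phi$ be positive. Suppose that $y_1,\dots,y_n$ are linearly independent, and that $y(x)$ is nonzero and spans $\ker\phi(xx^*)$ for every $x\ne0$. If $\psi$ preserves Hermiticity and each row of $\psi(xx^*)$ is a constant linear combination of the rows of $\phi(xx^*)$, then $\psi$ is a multiple of $\phi$.
\end{lemma}

\begin{proof}
We have $\psi(xx^*)=Y\phi(xx^*)=\phi(xx^*)Y^*$ for a constant matrix $Y$. Hence $\phi(xx^*)Y^*y(x)=0$, and $y(x)$ is an eigenvector of $Y^*$. The eigenvalue is continuous in $x\ne 0$ and takes finitely many values, so it is constant. The vectors $y(x)$ span $\CC^n$, and so $Y$ is scalar.
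\end{proof}

For $m=2$ and $\phi$, $y$ as in the lemma, the dimension condition of Woronowicz used in \cite{hk} says that
\begin{equation}\label{W}
\text{the space of relations has dimension } n.
\end{equation}
It will hold for our maps when $n$ is even. For odd $n$ it can fail, and a further argument is needed.

\section{Exposed positive maps of arbitrary sizes}

For $x\in\CC^m$, we put
$$
x_j=v_j^*x,\qquad q_j=|x_j|^2,\qquad t_j=\sum_{i<j}c_i^{-1},\qquad P_j=(1-t_j)q_1+t_jq_n .
$$
We also write $z_j=x_j$ for odd $j$ and $z_j=\bar x_j$ for even $j$. Then $\Phi_{11}=c_1P_2$ and $\Phi_{j,j+1}=-c_jz_jz_{j+1}$. For $u\in\CC^n$, we have
$$
u^*\Phi(xx^*)u=\sum_{j=1}^{n-1}c_j|\bar z_ju_j-z_{j+1}u_{j+1}|^2-(q_1-q_n)(|u_1|^2-|u_n|^2).
$$
By the triangle and Cauchy--Schwarz inequalities, the sum is at least $(|x_1u_1|-|x_nu_n|)^2$. The whole expression is then at least $(|x_1u_n|-|x_nu_1|)^2$, and so $\Phi$ is positive.

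We define $y=y(x)$ by
$$
y_1=z_1\cdots z_{n-1},\qquad
y_j=P_j\,\bar z_2\cdots\bar z_{j-1}\,z_{j+1}\cdots z_{n-1},\qquad
y_n=\bar z_2\cdots\bar z_n,
$$
where $1<j<n$. For $1\le k<n$, put $\pi_k=\bar z_2\cdots\bar z_k\,z_{k+1}\cdots z_{n-1}$. Then $\bar z_ky_k=P_k\pi_k$ and $z_{k+1}y_{k+1}=P_{k+1}\pi_k$, so that
$$
c_k(z_{k+1}y_{k+1}-\bar z_ky_k)=(q_n-q_1)\pi_k.
$$
Together with $z_j\pi_j=\bar z_j\pi_{j-1}$, $y_1=z_1\pi_1$ and $y_n=\bar z_n\pi_{n-1}$, this gives $\Phi(xx^*)y=0$. If no $x_j$ vanishes, then the superdiagonal has no zeros and $\Phi(xx^*)$ has rank $n-1$. Comparing $(1,n)$ entries, we find the adjugate matrix
\begin{equation}\label{adj}
\adj\Phi(xx^*)=c_1\cdots c_{n-1}\,yy^*.
\end{equation}
This holds for all $x$ by continuity.

In the next two lemmas, we assume that $m=2$, $n\ge4$, and the $v_j$ are pairwise linearly independent. At any point, at most one of the $x_j$ and at most one of the $\bar x_j$ vanish. Let $\xi_j\ne0$ be a zero of $x_j$. For $1<j<n$, the form $P_j$ is positive definite, hence irreducible, and $y(\xi_j)$ is a nonzero multiple of the $j$th unit vector. We also have $y_1=0\ne y_n$ at $\xi_1$, and $y_n=0\ne y_1$ at $\xi_n$. By \eqref{adj}, the pair $\Phi,y$ satisfies the hypotheses of Lemma \ref{scalar}. In particular, $\Phi(I)$ is invertible.

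Let $f$ be a relation. The form $\sum_{j\le k}f_jy_j=-\sum_{j>k}f_jy_j$ is divisible by $z_{k+1}\cdots z_{n-1}$ and by $\bar z_2\cdots\bar z_k$. So it equals $\pi_kT_k$ for a form $T_k$ of the same bidegree as $z_kP_k$, and
\begin{equation}\label{T}
\begin{gathered}
T_1=f_1z_1,\qquad T_{n-1}=-f_n\bar z_n,\\
\bar z_jT_j-z_jT_{j-1}=f_jP_j\qquad(1<j<n).
\end{gathered}
\end{equation}
All the $P_j$ vanish at the two points $\omega=(\xi_1,\xi_n)$ and $\omega'=(\xi_n,\xi_1)$. For $1<j<n$, neither $z_j$ nor $\bar z_j$ vanishes there.

\begin{lemma}\label{rel}
Let $f$ be a relation.
\begin{enumerate}
\item[(i)] If $f_1(\omega')=0$, then $f$ is a constant linear combination of the rows of $\Phi(xx^*)$. This is always the case when $n$ is even.
\item[(ii)] Suppose that $j\ge2$ and $f_1=\dots=f_{j-1}=0$. Then $f_j\in\CC\,\bar z_j\bar z_{j+1}$ if $j<n$, and $f_j=0$ if $j=n$.
\end{enumerate}
\end{lemma}

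\begin{proof}
By \eqref{T}, at each of $\omega$ and $\omega'$ either all the $T_k$ vanish or none does. The form $T_1=f_1x_1$ vanishes at $\omega$, and it vanishes at $\omega'$ exactly when $f_1$ does. If $n$ is even, then $T_{n-1}=-f_nx_n$ vanishes at $\omega'$, so $f_1(\omega')=0$.

Suppose that $f_1(\omega')=0$, and expand $T_k$ in $x_1,x_n,\bar x_1,\bar x_n$. Since $T_k$ vanishes at $\omega$ and $\omega'$, each of its monomials is divisible by $q_1$ or $q_n$. Hence $T_k=A_kP_k+B_kP_{k+1}$, where $A_k$ and $B_k$ have the bidegree of $z_k$. Reducing \eqref{T} modulo $P_j$ for $1<j<n$, we see that $P_j$ divides
$$
(q_n-q_1)\bigl(c_j^{-1}\bar z_jB_j+c_{j-1}^{-1}z_jA_{j-1}\bigr).
$$
The second factor is therefore a constant multiple of $P_j$. It vanishes at $(\xi_j,\xi_j)$, so it is zero. Thus $B_j=\mu_jc_jz_j$ and $A_{j-1}=-\mu_jc_{j-1}\bar z_j$ for a constant $\mu_j$. The first line of \eqref{T} shows that $z_1$ divides $B_1$ and $\bar z_n$ divides $A_{n-1}$. Altogether,
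$$
T_k=c_k(\mu_kz_kP_{k+1}-\mu_{k+1}\bar z_{k+1}P_k),\qquad 1\le k<n,
$$
for constants $\mu_1,\dots,\mu_n$. As the $T_k$ determine $f$, the relations with $f_1(\omega')=0$ form a space of dimension at most $n$. This space contains the $n$ independent rows of $\Phi(xx^*)$, which proves (i).

In (ii), $f$ is a combination of these rows by (i). Since $\Phi_{11}$ and $\Phi_{21}$ are independent, $f_1=0$ excludes the first two rows. Then $f_i=0$ excludes row $i+1$, successively for $i=2,\dots,j-1$. Only row $j+1$ can contribute to $f_j$.
\end{proof}

For odd $n$, we use the following condition on an operator on $\bigwedge^2\CC^m$:
\begin{equation}\label{gen}
\Omega:=(1-t_3)(v_1\wedge v_3)(v_1\wedge v_5)^*+t_3(v_n\wedge v_3)(v_n\wedge v_5)^*\ne0 .
\end{equation}
For $n=5$ it follows from pairwise independence. For $m=2$, we may normalize $\xi_j$ so that $x_i(\xi_j)=\overline{\det(v_i,v_j)}$, and then \eqref{gen} means that $P_3(\xi_5,\xi_3)\ne0$.

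\begin{lemma}\label{two}
Suppose that $n$ is even or that \eqref{gen} holds. If $\psi:M_2\to M_n$ preserves Hermiticity and $\psi(xx^*)y(x)=0$ for all $x$, then $\psi$ is a multiple of $\Phi$.
\end{lemma}

\begin{proof}
The rows of $\psi(xx^*)$ are relations, so Lemmas \ref{rel} and \ref{scalar} settle the even case. Let $n\ge 5$ be odd.

For $1<j<n$, let $p_j$ be a point where $\bar z_j=P_j=0$. Since $P_j$ is definite, $z_j(p_j)\ne0$, and so $T_{j-1}(p_j)=0$ for every relation. At $p_3$ we have $\bar x_3=0$, and
\begin{equation}\label{p3}
\text{none of }\ \bar x_2,\ x_3,\ \bar x_4,\ x_5,\ P_2\ \text{ vanishes at }p_3 .
\end{equation}
For $x_5$ this is \eqref{gen}. For $P_2$ it holds because the only common zeros of $P_2$ and $P_3$ are $\omega$ and $\omega'$, up to scalars. Evaluation at $(\xi_2,\xi_2)$ also shows that
\begin{equation}\label{ndiv}
x_2\text{ divides no nonzero linear combination of }x_1\bar x_2\text{ and }P_2.
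\end{equation}

Let $g$ and $h$ be the first two rows of $\psi(xx^*)$. The $j$th row begins with $\bar g_j,\bar h_j$. If $T_2^{(j)}$ is its form $T_2$, then \eqref{T} gives
\begin{equation}\label{key}
\bar g_j\,x_1\bar x_2+\bar h_jP_2=x_2T_2^{(j)},\qquad T_2^{(j)}(p_3)=0 .
\end{equation}
In particular, $\bar g_j(p_2)=0$ for all $j$. Write $P_2=\gamma q_2+|\ell|^2$ with $\gamma>0$ and a linear form $\ell$. Then $x_2=\bar\ell=0$ at $p_2$. The form $g_1$ is real and vanishes at $p_2$, so it is a real combination of $q_2$ and $|\ell|^2$. Subtracting a real multiple of $\Phi$ and rescaling, we may assume that $g_1=sq_2$ with $s=0$ or $s=1$.

By \eqref{key} for $j=1$, the form $g_2=\bar h_1$ is divisible by $x_2$. Since $\bar g_2(p_2)=0$, we get $g_2=\delta q_2$ for a constant $\delta$. Therefore
$$
T_2^{(1)}=\bar x_2E,\qquad E:=s\,x_1\bar x_2+\delta P_2,\qquad E(p_3)=0 .
$$

Suppose that $s=0$. Then $\delta=0$ by \eqref{p3}, and so $g_1=h_1=0$. Assume that $g_i=h_i=0$ for all $i<j$. If $j<n$, then $\bar g_j$ and $\bar h_j$ are constant multiples of $z_jz_{j+1}$ by Lemma \ref{rel}(ii). This product is prime to $x_2$, so \eqref{key} and \eqref{ndiv} give $g_j=h_j=0$. For $j=n$, Lemma \ref{rel}(ii) gives this directly. Thus the first column of $\psi(xx^*)$ is zero, and Lemmas \ref{rel}(i) and \ref{scalar} apply.

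It remains to exclude $s=1$. The relation $r=h-\bar\delta g$ has $r_1=0$, and \eqref{key} becomes
$$
\bar g_jE+\bar r_jP_2=x_2T_2^{(j)}.
$$
Hence $\bar r_j(p_3)=0$ for all $j$. By Lemma \ref{rel}(ii) and \eqref{p3}, we obtain $r_2=0$, $r_3=0$ and $r_4=0$ in turn. Since $x_2$ does not divide $E$, it follows that $\bar x_2$ divides $g_3$ and $g_4$. For the relation $g$, the identities \eqref{T} read
$$
\bar x_3T_3=x_3\bar x_2E+g_3P_3,\qquad x_4T_4=\bar x_4T_3+g_4P_4 .
$$
So $\bar x_2$ divides $T_3$ and $T_4$. The $(2,0)$-form $U=T_3/\bar x_2$ satisfies
$$
\bar x_3U-x_3E\in(P_3),\qquad \bar x_4U\in(x_4,P_4),
$$
where parentheses denote ideals. We evaluate the first at a point where $x_3=P_3=0$, and the second at $p_4$, to get $U=\nu x_3x_4$ for a constant $\nu$. Then $\nu\bar x_3x_4-E$ is a multiple of $P_3$. Evaluation at $\omega$ gives $\nu=0$. Evaluation at $\omega'$ then gives $(x_1\bar x_2)(\omega')=0$, which is false.
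\end{proof}

Larger values of $m$ are reached by restricting to planes.

\begin{theorem}\label{main}
Let $m\ge2$ and $n\ge4$, and let $v_1,\dots,v_n\in\CC^m$ be pairwise linearly independent. If $n\ge7$ is odd, assume also \eqref{gen}. Then $\Phi[v,c]:M_m\to M_n$ is an exposed indecomposable positive map. It is nondegenerate if the $v_j$ span $\CC^m$. For $m=2$, it sends every rank one projection to a matrix of rank $n-1$.
\end{theorem}

\begin{proof}
Let $\psi$ be positive with $\psi(xx^*)y(x)=0$ for all $x$. For an $m\times2$ matrix $S$ with columns $a,b$, the map $X\mapsto\Phi(SXS^*)$ is $\Phi[S^*v,c]$, and its kernel vector at $x\in\CC^2$ is $y(Sx)$. The hypotheses of Lemma \ref{two} for the vectors $S^*v_j$ require the nonvanishing of $(a\wedge b)^*(v_i\wedge v_j)$ for $i\ne j$ and, for odd $n$, of $(a\wedge b)^*\Omega(a\wedge b)$. These are nonzero polynomials in $a,b,\bar a,\bar b$, because the vectors $a\wedge b$ span $\bigwedge^2\CC^m$. Hence $\psi(S\cdot S^*)$ is a multiple of $\Phi(S\cdot S^*)$ for a dense set of $S$. The identity
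$$
\tr\Phi(bb^*)\;\psi(aa^*)=\tr\psi(bb^*)\;\Phi(aa^*)
$$
follows for these $S$, and then for all $a,b$. Fixing $b$ with $\Phi(bb^*)\ne0$, we see that $\psi$ is a multiple of $\Phi$. So $\Phi$ is exposed. It sends a generic rank one projection to a matrix of rank $n-1>1$, so it is indecomposable.

For $S$ in the dense set, $\Phi(SS^*)$ is invertible, and hence so is $\Phi(I)$. Next, $x^*\Phi^*(I)x=\tr\Phi(xx^*)$ is a combination of $q_1,\dots,q_n$ with positive coefficients, so $\Phi^*(I)$ is invertible when the $v_j$ span $\CC^m$. The last assertion was shown before Lemma \ref{rel}.
\end{proof}

\begin{theorem}\label{all}
Let $m,n\ge2$. There is a nondegenerate exposed indecomposable positive map from $M_m$ into $M_n$ if and only if $mn>6$. For $m\le n$ and $n\ge4$, one such map is $\Phi[v,c]$ with
$$
v_j=(1,j,\dots,j^{m-1})^\ttt,\qquad c_1=\dots=c_{n-1}=n-1 .
$$
\end{theorem}

\begin{proof}
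For $mn\le6$, all positive maps are decomposable \cite{stormer,wor-low}. The given vectors are pairwise independent and span $\CC^m$. For odd $n\ge5$, the diagonal entry of $\Omega$ corresponding to the first two coordinates is $8(1-t_3)+t_3(n-3)(n-5)>0$. So Theorem \ref{main} applies. For $m>n$, we take adjoints. The remaining case is $m=n=3$, where the unital trace preserving map
$$
(a_{ij})\mapsto\frac12\begin{pmatrix}a_{11}+a_{22}&0&\sqrt2\,a_{13}\\0&a_{11}+a_{22}&\sqrt2\,a_{32}\\ \sqrt2\,a_{31}&\sqrt2\,a_{23}&2a_{33}\end{pmatrix}
$$
is exposed and indecomposable by \cite{mo}; see also \cite{mr}.
\end{proof}

\section{Classification in the $2\ot4$ case}

We call a positive map \emph{everywhere singular} if it sends every rank one projection to a singular matrix. We first determine the bidegree of the kernel vector for such maps.

\begin{lemma}\label{deg}
Let $\phi:M_2\to M_4$ be extremal, indecomposable and everywhere singular. Then $\adj\phi(xx^*)=yy^*$, where $y$ is a vector of forms of bidegree $(2,1)$ or $(1,2)$ which vanishes at no point $(\xi,\eta)$.
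\end{lemma}

\begin{proof}
Positive maps from $M_2$ into $M_3$ are decomposable \cite{wor-low}, so $\phi(I)$ is invertible.

Suppose that $\phi(xx^*)$ has rank at most two for all $x$. The kernels at the two unit vectors meet trivially, so they are complementary planes. After a congruence, positivity gives
$$
\phi(xx^*)=\begin{pmatrix}I&\alpha A+\bar\alpha B\\(\alpha A+\bar\alpha B)^*&|\alpha|^2I\end{pmatrix},\qquad x=(1,\alpha)^\ttt,
$$
with $A,B\in M_2$. By the rank condition, $\alpha A+\bar\alpha B$ is unitary for $|\alpha|=1$, and so $A^*B=0$. If $Q$ is the range projection of $A$, then the quadratic form of this matrix at $(u,u')$ is
$$
\|Qu+\alpha Au'\|^2+\|(I-Q)u+\bar\alpha Bu'\|^2 .
$$
This makes $\phi$ decomposable. Hence $\adj\phi(xx^*)$ is not identically zero.

Divide a nonzero column of the adjugate by the greatest common divisor of its entries, to get a vector $y$ of coprime forms of some bidegree $(k,l)$. The adjugate is Hermitian of rank one, so by unique factorization it equals $d\,yy^*$ for a form $d\ge0$ of bidegree $(3-k-l,3-k-l)$. We have $k+l>0$, since $\phi(I)$ is invertible.

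Suppose that $k+l=1$. Up to transposition and congruence, $y=(\ell_1,\ell_2,0,0)^\ttt$ with independent linear forms $\ell_1,\ell_2$. Then $(\phi_{i1},\phi_{i2})=\bar L_i\,(\ell_2,-\ell_1)$ for linear forms $L_i$. The upper left $2\times2$ block is positive and nonzero, so $(L_1,L_2)=\gamma(\ell_2,-\ell_1)$ with $\gamma>0$. Now $u^*\phi(xx^*)u-\gamma^{-1}|\sum_iL_iu_i|^2$ does not depend on $u_1,u_2$. It is nonnegative, because for $x\neq0$ we can choose $u_1,u_2$ with $\sum_iL_iu_i=0$. So $\phi$ dominates a nonzero decomposable map, which is impossible.

For the other cases, let $\beta\ne0$ be a row of forms, all of bidegree $(1,0)$ or all of bidegree $(0,1)$, with $\beta y=0$. Since $\beta^*\beta$ has rank at most one and annihilates $y$, we have
$$
\adj\bigl(\phi(xx^*)-s\beta^*\beta\bigr)=(d-sd')\,yy^*,\qquad s\in\mathbb R,
$$
for a form $d'$ of the same bidegree as $d$. Letting $s\to-\infty$ shows that $d'\ge0$. We claim that
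\begin{equation}\label{dom}
\text{there is no constant }C>0\text{ with }d'\le Cd .
\end{equation}
Otherwise, for $x$ with $d\,y\ne0$, the matrix $\phi(xx^*)-s\beta^*\beta$ has rank three for all $0\le s<1/C$, and so it stays positive. By density this holds for all $x$, and again $\phi$ dominates a nonzero decomposable map.

Suppose that $k+l=2$. If $\beta_0y=0$ for a constant row $\beta_0\ne0$, take a linear form $\ell\ne0$ with $|\ell|^2\le d$ and put $\beta=\ell\beta_0$. Then $|\ell|^2$ divides $d'$, against \eqref{dom}. So the entries of $y$ are independent. They then form a basis of the $(1,1)$-forms, and $y$ never vanishes. The rows $\beta$ of linear forms with $\beta y=0$ make up a space of dimension at least $8-6=2$. By \eqref{dom}, $d$ is not definite, so it has a zero $\xi\ne0$. The kernel of $\phi(\xi\xi^*)$ then contains a vector $u$ independent of $y(\xi)$. Choose $\beta\ne0$ with $\beta(\xi)u=0$. Then $d'(\xi)=0$, so $d'$ is a multiple of $d$, against \eqref{dom}.

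Thus $k+l=3$, and we may take $d=1$. By \eqref{dom}, no row $\beta$ exists. Counting dimensions gives $(k+2)(l+1)\ge8$ and $(k+1)(l+2)\ge8$, so $(k,l)$ is $(2,1)$ or $(1,2)$. In the first case, the products of the $y_j$ with linear forms span all $(3,1)$-forms, so $y$ vanishes at no point. The second case is symmetric.
\end{proof}

For linear forms $x_1,\dots,x_4$ and positive numbers $a,b,\kappa$ with $\Delta=ab-1>0$, consider the map which sends $xx^*$ to
\begin{equation}\label{nf}
\begin{pmatrix}
(bq_1+\kappa q_4)/\Delta&-x_1\bar x_2&0&0\\
-\bar x_1x_2&aq_2&-\bar x_2x_3&0\\
0&-x_2\bar x_3&bq_3&-x_3\bar x_4\\
0&0&-\bar x_3x_4&(\kappa^{-1}q_1+aq_4)/\Delta
\end{pmatrix},
\end{equation}
where $q_j=|x_j|^2$. A congruence by $\diag(\mu^{-1},\mu,\mu^{-1},\mu)$ makes $a=b$. Scaling the first row, the first column and $x_1$ by $\kappa^{-1/2}$ then makes $\kappa=1$. A last congruence by $\diag(a-1,1,1,a-1)$ gives a positive multiple of $\Phi[v,c]$ with $c=(a+1,\frac{a+1}{a-1},a+1)$. The map of \cite{hk} with parameters $a,b,c,d$ is exactly \eqref{nf} with $\kappa=1$ and, for $x=(1,\alpha)^\ttt$,
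$$
x_1=\sqrt{acd}\,(1-\alpha),\qquad x_2=1,\qquad x_3=-\alpha,\qquad x_4=-c-d\alpha .
$$

\begin{lemma}\label{normal}
Let $\phi$ be as in Lemma \ref{deg}, with $y$ of bidegree $(2,1)$. Then $\phi$ is congruent to a map \eqref{nf} in which each of the pairs $(x_1,x_2)$, $(x_2,x_3)$, $(x_3,x_4)$, $(x_4,x_1)$ is linearly independent.
\end{lemma}

\begin{proof}
For $\xi\ne0$, the matrix $\phi(\xi\xi^*)$ has rank three, and $H_\xi=\{y(\xi,\eta):\eta\in\CC^2\}$ is a plane. Write $[\xi,\eta]=\det(\xi,\eta)$. Since $\phi(\xi\eta^*)y(\xi,\eta)=0$, there are a polynomial vector $w$ and a $(2,2)$-form $\Theta$ with
\begin{align*}
\phi(\xi\zeta^*)y(\xi,\eta)&=\overline{[\zeta,\eta]}\,w(\xi),\\
y(\zeta,\eta')^*\phi(\xi\zeta^*)y(\xi,\eta)&=\overline{[\zeta,\eta]}\,[\xi,\eta']\,\Theta(\xi,\zeta).
\end{align*}
Taking adjoints gives $\Theta(\zeta,\xi)=\overline{\Theta(\xi,\zeta)}$, and comparing the two lines gives
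\begin{equation}\label{theta}
y(\zeta,\eta')^*w(\xi)=[\xi,\eta']\,\Theta(\xi,\zeta).
\end{equation}
We have $\Theta(\xi,\xi)\ne0$, for otherwise $H_\xi\subset\ker\phi(\xi\xi^*)$.

Choose nonzero vectors $\xi_2,\xi_3$ with $\Theta(\xi_2,\xi_3)=0$. They are independent. Let $x_2,x_3$ be nonzero linear forms vanishing at $\xi_2,\xi_3$, respectively. For $u\in H_{\xi_2}$ and $u'\in H_{\xi_3}$, the form $u^*\phi(xx^*)u'$ vanishes at all points $(\xi_3,\zeta)$ and $(\zeta,\xi_2)$ by \eqref{theta}, so it is a multiple of $\bar x_2x_3$. For $u=u'$ it is real, hence zero. Since $\phi(I)$ is invertible, we get $\CC^4=H_{\xi_2}\oplus H_{\xi_3}$.

Take bases $e_1,e_2$ of $H_{\xi_2}$ and $e_3,e_4$ of $H_{\xi_3}$ with $e_j=y(\xi_j,\xi_j)$ for $j=2,3$. After a congruence, these are the unit vectors. By \eqref{theta}, $w(\xi_2)$ and $w(\xi_3)$ are nonzero multiples of $e_1$ and $e_4$. By \eqref{theta} again, $y_1$ and $y_4$ are nonzero multiples of $\bar x_2\Theta(x,\xi_2)$ and $\bar x_3\Theta(x,\xi_3)$. Therefore
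$$
y=R\,(x_1,F,G,x_4)^\ttt,\qquad R=\diag(\bar x_2x_3,\ x_3,\ x_2,\ x_2\bar x_3),
$$
for $(1,1)$-forms $F,G$ and linear forms $x_1,x_4$ with $x_1(\xi_2)\ne0$ and $x_4(\xi_3)\ne0$. The directions of $w(\xi_2)$ and $w(\xi_3)$ also show that $x_2$ divides $\phi_{21},\phi_{22}$ and $x_3$ divides $\phi_{33},\phi_{34}$. Hence
$$
\frac{R^*\phi(xx^*)R}{q_2q_3}=
\begin{pmatrix}
\phi_{11}&A&\mu_{13}x_2&\mu_{14}x_2\bar x_3\\
\ast&a&\mu_{23}&\mu_{24}\bar x_3\\
\ast&\ast&b&\bar B\\
\ast&\ast&\ast&\phi_{44}
\end{pmatrix}
$$
with linear forms $A,B$ and constants $a,b,\mu_{ij}$. For $q_2q_3\ne0$, this matrix is positive and its kernel is spanned by $(x_1,F,G,x_4)^\ttt$. So its central $2\times2$ block $K$ is invertible, and its middle rows show that $F$ and $G$ lie in the ideal $(x_1,x_4)$. As the entries of $y$ are coprime, $x_1$ and $x_4$ are independent.

The Schur complement of $K$ is a nonzero positive matrix of $(1,1)$-forms which annihilates $(x_1,x_4)^\ttt$. So it equals
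\begin{equation}\label{schur}
\gamma\begin{pmatrix}q_4&-x_1\bar x_4\\-\bar x_1x_4&q_1\end{pmatrix},\qquad\gamma>0 .
\end{equation}
Its upper right entry gives
$$
\mu_{14}x_2\bar x_3-(A,\ \mu_{13}x_2)\,K^{-1}(\mu_{24}\bar x_3,\ \bar B)^\ttt=-\gamma x_1\bar x_4 .
$$
Evaluation at $(\xi_2,\xi_3)$ shows that $\mu_{23}\ne0$. Adding multiples of $e_2$ to $e_1$ and of $e_3$ to $e_4$, we may thus assume that $\mu_{13}=\mu_{24}=0$. The identity becomes
$$
\mu_{14}x_2\bar x_3+\mu_{23}A\bar B/\det K=-\gamma x_1\bar x_4 .
$$
Reducing modulo $\bar x_3$ and modulo $x_2$, we see that $A$ and $B$ are nonzero multiples of $x_1$ and $x_4$. It follows that $\mu_{14}=0$, and $\phi$ is tridiagonal. Scale $e_3$ so that $\mu_{23}=-1$, and rename $-A,-B$ as $x_1,x_4$. The Schur complement \eqref{schur} has rank one, and its diagonal entries are positive multiples of $q_4$ and $q_1$. This gives the two corner entries of \eqref{nf} for some $\kappa>0$.
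\end{proof}

\begin{theorem}\label{class}
For an everywhere singular positive map $\phi:M_2\to M_4$, the following are equivalent:
\begin{enumerate}
\item[(i)] $\phi$ is indecomposable;
\item[(ii)] $\phi$ is exposed and $\phi(I)$ is invertible;
\item[(iii)] $\phi$ or $\phi\circ\ttt$ is congruent to a map $\Phi[v,c]$ in which each of the pairs $(v_1,v_2)$, $(v_2,v_3)$, $(v_3,v_4)$, $(v_4,v_1)$ is linearly independent.
\end{enumerate}
In this case, $\phi(xx^*)$ has rank three for every $x\ne0$, and \eqref{W} holds.
\end{theorem}

\begin{proof}
Let $\Phi$ be as in (iii), so that $y=(x_1\bar x_2x_3,\ P_2x_3,\ P_3x_2,\ x_2\bar x_3x_4)^\ttt$. Suppose that
$$
x_3(L_1x_1\bar x_2+L_2P_2)+x_2(L_3P_3+L_4\bar x_3x_4)=0
$$
for linear forms $L_j$. Statement \eqref{ndiv} still holds, and it shows that $L_1,L_2\in\CC x_2$. Likewise $L_3,L_4\in\CC x_3$. The forms $x_1\bar x_2$, $P_2$, $P_3$, $\bar x_3x_4$ are independent: when they are expanded in $x_1$ and $x_4$, only the first contains $x_1\bar x_4$ and only the last contains $\bar x_1x_4$. So all the $L_j$ are zero.

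Hence the $y_j$ are independent, and their products with linear forms span the $8$-dimensional space of $(3,1)$-forms. In particular, $y$ never vanishes. By \eqref{adj}, the rank is always three, and $\Phi(I)$ is invertible. The products of the $y_j$ with $(1,1)$-forms span the $12$-dimensional space of $(3,2)$-forms, which gives \eqref{W}. By Lemma \ref{scalar}, $\Phi$ is exposed. So (iii) implies (ii) and the last assertion.

An extremal decomposable map on $M_2$ sends $I$ to a matrix of rank at most two, so (ii) implies (i).

Assume (i), and write $\phi$ as a finite sum of extremal positive maps. One summand $\phi_0$ is indecomposable. It is everywhere singular, so it satisfies (iii) by Lemmas \ref{deg} and \ref{normal}. The nonzero kernel of $\phi(xx^*)$ lies in the one-dimensional kernel of $\phi_0(xx^*)$, and so the two coincide. Since $\phi_0$ is exposed, $\phi$ is a multiple of $\phi_0$.
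\end{proof}

\section{Boundary separable states and PPT entangled states}

Let $\phi:M_m\to M_n$ be nondegenerate, exposed and indecomposable, and let $\sigma$ be a separable state which exposes it. For the maps of Theorem \ref{main}, the proof shows that we may take the normalization of
$$
\int_{\|x\|=1}xx^*\ot\bigl(y(x)y(x)^*\bigr)^\ttt\,dx .
$$
Let $\mathcal C$ be the set of positive maps $\psi$ with $\tr\psi(I)=1$ which are completely positive, completely copositive or degenerate. It is compact and contains no multiple of $\phi$. So there is $\varepsilon>0$ with $\langle\sigma,\psi\rangle>\varepsilon$ for all $\psi\in\mathcal C$.

The matrix $\varrho=\sigma-\varepsilon I$ pairs positively with all of $\mathcal C$. Hence $\varrho$ and its partial transpose are positive, and $\varrho$ is entangled because $\langle\varrho,\phi\rangle<0$. In particular, $\sigma$ is a boundary separable state, and both $\sigma$ and its partial transpose have full rank.

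Let $E\in M_m$ and $F\in M_n$ be projections, not both the identity. For any positive $\psi$, the map $\psi'(X)=F^\ttt\psi(EXE)F^\ttt$ is positive and degenerate, so
$$
\langle(E\ot F)\varrho(E\ot F),\psi\rangle=\langle\varrho,\psi'\rangle\ge0 .
$$
Combining this with Theorem \ref{all}, we arrive at the following.

\begin{theorem}
Let $m,n\ge2$ and $mn>6$. There is a PPT entangled state $\varrho\in M_m\ot M_n$ such that $(E\ot F)\varrho(E\ot F)$ is separable for all projections $E,F$ with $E\ot F\ne I$.
\end{theorem}

For $m=n$, some entangled Werner states are known to have separable local compressions \cite{cc}, but they are not PPT.

We end with two remarks. For $m=2$, the pure product states annihilated by a map of Theorem \ref{main} are parametrized by the Riemann sphere for every $n\ge4$, as in \cite{hk} for $n=4$. The link with \eqref{W} in Theorem \ref{class}, however, already fails for $n=5$. There $y$ has bidegree $(2,2)$ and vanishes at $(\xi_1,\xi_5)$ and $(\xi_2,\xi_4)$. The forms $\sum_jf_jy_j$ thus span at most $16-2=14$ dimensions, and there are at least six independent relations, although the map is exposed.

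We do not know whether \eqref{gen} can be dropped from Theorem \ref{main} for odd $n\ge7$. It excludes only a proper real algebraic set of parameters, and it does not restrict the range of sizes in Theorem \ref{all}.

\begin{thebibliography}{99}

\bibitem{cc} S. Chen and E. Chitambar, \emph{Entanglement-breaking superchannels}, arXiv:1910.04647.

\bibitem{chr} D. Chru\'sci\'nski, \emph{On exposed positive maps: Robertson and Breuer--Hall maps}, arXiv:1108.2233.

\bibitem{cs} D. Chru\'sci\'nski and G. Sarbicki, \emph{Exposed positive maps: a sufficient condition}, J. Phys. A {\bf 45} (2012); arXiv:1111.2012.

\bibitem{eom-kye} M.-H. Eom and S.-H. Kye, \emph{Duality for positive linear maps in matrix algebras}, Math. Scand. {\bf 86} (2000), 130--142.

\bibitem{hk-choi} K.-C. Ha and S.-H. Kye, \emph{Entanglement witnesses arising from exposed positive linear maps}, Open Syst. Inf. Dyn. {\bf 18} (2011); arXiv:1108.0130.

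\bibitem{hk} K.-C. Ha and S.-H. Kye, \emph{Construction of exposed indecomposable positive linear maps between matrix algebras}, arXiv:1410.5545.

\bibitem{horo} M. Horodecki, P. Horodecki and R. Horodecki, \emph{Separability of mixed states: necessary and sufficient conditions}, Phys. Lett. A {\bf 223} (1996), 1--8.

\bibitem{kye-elem} S.-H. Kye, \emph{Exposedness of elementary positive maps between matrix algebras}, arXiv:2301.05788.

\bibitem{mr} M. Marciniak and A. Rutkowski, \emph{Merging of positive maps: a construction of various classes of positive maps on matrix algebras}, Linear Algebra Appl. {\bf 529} (2017); arXiv:1605.02219.

\bibitem{mo} M. Miller and R. Olkiewicz, \emph{Stable subspaces of positive maps of matrix algebras}, Open Syst. Inf. Dyn. {\bf 22} (2015); arXiv:1412.7469.

\bibitem{sc} G. Sarbicki and D. Chru\'sci\'nski, \emph{A class of exposed indecomposable positive maps}, J. Phys. A {\bf 46} (2013); arXiv:1201.5995.

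\bibitem{stormer} E. St\o rmer, \emph{Positive linear maps of operator algebras}, Acta Math. {\bf 110} (1963), 233--278.

\bibitem{wor-low} S. L. Woronowicz, \emph{Positive maps of low dimensional matrix algebras}, Rep. Math. Phys. {\bf 10} (1976), 165--183.

\bibitem{wor-non} S. L. Woronowicz, \emph{Nonextendible positive maps}, Comm. Math. Phys. {\bf 51} (1976), 243--282.

\end{thebibliography}

\end{document}
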